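\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\epsilon}
\newcommand{\kk}{\langle k\rangle}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{nb}{Remark}

\title{\bf Flatness and regularity of the blow-up surface for semilinear wave equations: a short proof of a theorem of Merle and Zaag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the subconformal semilinear wave equation in $N$ dimensions, Merle and Zaag proved that the non-characteristic points whose profile is a Lorentz transform of the ODE solution form an open set, that the blow-up surface is $C^1$ there, and that such points persist when the initial data are perturbed. We give a short proof of these results, starting from the local Cauchy theory. It consists of one energy inequality, one Fourier computation and an improvement of flatness iteration. It also shows that the gradient of the blow-up time is H\"older continuous.
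\end{abstract}

\section{Introduction}
Let $u$ be a real-valued solution in $\R^N$, $N\ge1$, of
\begin{equation}\label{equ}
\partial_t^2u=\Delta u+f(u),\qquad f(u)=|u|^{p-1}u,\qquad (u(0),\partial_tu(0))\in H^1\times L^2.
\end{equation}
The power is subconformal: $p>1$, and $p<\frac{N+3}{N-1}$ when $N\ge2$. Equivalently,
\begin{equation}\label{condp}
\beta:=\frac2{p-1}>0\quad\mbox{and}\quad\alpha:=\beta-\frac{N-1}2>0.
\end{equation}

Caffarelli and Friedman \cite{CF} proved $C^1$ regularity of the blow-up surface under restrictions on the data and on the dimension. For $N=1$ and general data, Merle and Zaag \cite{MZ07,MZ08} found the profile at non-characteristic points and showed that the blow-up curve is $C^1$ near them. Nouaili \cite{No} improved this to $C^{1,\mu}$. For $N\ge2$, the blow-up rate is obtained in \cite{MZ03,MZ05}, and the results reproved here in \cite{MZ15} (see \cite{Za} for a survey). Stability of ODE blow-up has also been studied by Donninger and Sch\"orkhuber \cite{DS} in the radial case, and by Ostermann \cite{Os} and Kadar and Li \cite{KL}. The last two works cover every $p>1$, for more regular perturbations.

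\medskip

The maximal domain of $u$ is $D=\{(x,t)\mid 0\le t<T(x)\}$, where $T$ is $1$-Lipschitz, or $T\equiv\infty$ if $u$ is global (see \cite{Al}). A point $x_0$ is \emph{non-characteristic}, written $x_0\in\RR$, if
\begin{equation}\label{nonchar}
\{(x,t)\mid \bar t\le t<T(x_0)-\delta_0|x-x_0|\}\subset D\quad\mbox{for some }\delta_0\in(0,1),\ \bar t<T(x_0).
\end{equation}
The similarity variables with vertex $(x_0,T_0)$ are
\begin{equation}\label{defw}
w(y,s)=(T_0-t)^\beta u(x,t),\qquad y=\frac{x-x_0}{T_0-t},\qquad s=-\log(T_0-t),
\end{equation}
and $w$ is denoted by $w_{x_0}$ when $T_0=T(x_0)$. With $\rho=(1-|y|^2)^\alpha$, equation \eqref{equ} becomes
\begin{equation}\label{eqw}
\partial_s^2w-\frac1\rho\dv\big(\rho\nabla w-\rho(y\cdot\nabla w)y\big)+\beta(\beta+1)w-f(w)=-(2\beta+1)\partial_sw-2y\cdot\nabla\partial_sw
\end{equation}
for $|y|<1$. Its energy space $\HH$ has the norm
\[
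\|(q_1,q_2)\|_\HH^2=\int_{|y|<1}\big(q_1^2+|\nabla q_1|^2-(y\cdot\nabla q_1)^2+q_2^2\big)\rho\,dy.
\]
For $a\in\R$ and $|d|<1$, equation \eqref{equ} has the \emph{planar solution}
\begin{equation}\label{defU}
U_{a,d}(x,t)=\kappa_0\frac{(1-|d|^2)^{\beta/2}}{(a+d\cdot x-t)^\beta},\qquad\kappa_0^{p-1}=\beta(\beta+1),
\end{equation}
which blows up on the plane $t=a+d\cdot x$. We write $U_d=U_{0,d}$. With vertex $(0,0)$, it becomes the stationary solution $\kappa(d,y)=\kappa_0(1-|d|^2)^{\beta/2}(1+d\cdot y)^{-\beta}$ of \eqref{eqw}. Let $\RR_0$ be the set of $x_0\in\RR$ for which there are $e(x_0)=\pm1$ and $|d(x_0)|<1$ such that
\begin{equation}\label{profile}
(w_{x_0}(s),\partial_sw_{x_0}(s))\to e(x_0)\big(\kappa(d(x_0)),0\big)\quad\mbox{in }\HH\mbox{ as }s\to\infty.
\end{equation}

The next two statements are Theorems 1 and 2 of \cite{MZ15}, each completed by its last sentence.

\begin{thm}[Structure of $\RR_0$]\label{threg}
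For any blow-up solution of \eqref{equ}, $\RR_0$ is an open set on which $T$ is $C^1$, $\nabla T=d$, and $e$ is locally constant. Moreover, each point of $\RR_0$ has a neighborhood on which $T$ is $C^{1,\mu}$ for some $\mu>0$.
\end{thm}

\begin{thm}[Persistence under a change of data]\label{thstab}
Let $\hat u$ be a blow-up solution of \eqref{equ} and let $\hat x_0\in\hat\RR_0$. There is $\hat\eps_0>0$ such that every solution $u$ whose data are within $\hat\eps_0$ of those of $\hat u$ in $H^1\times L^2$ blows up and satisfies $B(\hat x_0,\hat\eps_0)\subset\RR_0$. Moreover, $T\to\hat T$ in $C^1$ on this ball as the data of $u$ tend to those of $\hat u$.
\end{thm}

\begin{coro}[Persistence of extrema]\label{cormin}
Suppose also that $\hat T$ has a strict local minimum (resp.\ maximum) at $\hat x_0$, and let $\sigma>0$. For data close enough to those of $\hat u$, the function $T$ has a local minimum (resp.\ maximum) at some $x_0\in B(\hat x_0,\sigma)$, and $w_{x_0}(s)\to\pm\kappa_0$.
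\end{coro}

All three follow from a criterion which involves the solution at a single time. Here and below, $B_R=B(0,R)$, $u[t]=(u(t),\partial_tu(t))$, and the initial time may be shifted.

\begin{thm}[A flatness criterion]\label{thflat}
Let $R>1$ and $d_0\in\R^N$ satisfy $R|d_0|<1$. There exist positive $\eps_0,\eta,\mu,C_0$ with the following property. If $\bar B_R\times\{-1\}\subset D$ and
\begin{equation}\label{hypflat}
\|u[-1]-U_{d_0}[-1]\|_{H^1\times L^2(B_R)}\le\eps\quad\mbox{for some }\eps\in(0,\eps_0],
\end{equation}
then $B_\eta\subset\RR_0$, we have $e=1$ and $\nabla T=d$ on $B_\eta$, and for all $\xi,\xi'\in B_\eta$,
\begin{equation}\label{conclflat}
|T(\xi)-d_0\cdot\xi|+|d(\xi)-d_0|\le C_0\eps,\qquad|d(\xi)-d(\xi')|\le C_0\eps|\xi-\xi'|^\mu.
\end{equation}
\end{thm}

The proof in \cite{MZ15} combines the trapping theorem of \cite{MZ16} (which rests on spectral analysis and modulation), the blow-up rate of \cite{MZ05}, a rigidity theorem, the weak continuity of the flow, and geometric arguments to exclude characteristic points. None of these is used here. Two ideas take their place:

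\smallskip
\noindent- We estimate the energy in a light cone whose vertex lies slightly \emph{above} the blow-up point. Then $\rho$ is bounded below on the region of interest, while the only error term is an $L^2$ norm taken strictly \emph{inside} the true cone. This leads directly from \eqref{profile} to \eqref{hypflat}.

\smallskip
\noindent- The same inequality, together with a Fourier computation for the linearized equation, shows that a solution which is $\eps$-close to a planar solution is $\eps/2$-close to another one at a smaller scale. Iteration gives the blow-up time and the profile at every nearby point. These points turn out to be non-characteristic at the very end, because $|\nabla T|<1$.

\begin{nb}
Several ingredients are borrowed. The energy identity for \eqref{eqw} is due to Antonini and Merle \cite{AM}. Its correction by $\int w\partial_sw\rho$ and the comparison of neighboring cones come from Merle and Zaag \cite{MZ05,MZ07,MZ16}. Proposition \ref{propen} is close to their proof of the stability of zero in \cite{MZ16}, and plays the role of the splitting into a dissipative and a compact part in \cite{DS,Os}. Improvement of flatness goes back to De Giorgi's work on minimal surfaces (see \cite{Gi}). Deducing H\"older regularity from exponential convergence to the profile is the idea of \cite{No}.
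\end{nb}

The paper is organized as follows:\\
- Section \ref{secen} contains the energy inequality;\\
- Section \ref{secreg} derives Theorem \ref{threg} from Theorem \ref{thflat};\\
- Section \ref{secstab} does the same for Theorem \ref{thstab} and Corollary \ref{cormin};\\
- Section \ref{secflat}, which relies only on Section \ref{secen}, proves Theorem \ref{thflat}.

\section{An energy inequality near the planar solutions}\label{secen}

We freely use the symmetries $u\mapsto-u$ and $u\mapsto\lambda^\beta u(\xi+\lambda x,a+\lambda t)$. We also use the standard Cauchy theory in $H^1\times L^2$ and the finite speed of propagation (see \cite{GSV,LS,SS,Al}), in the following form.

\smallskip
\noindent\textbf{(C1)} Solutions are unique in backward light cones, and $u[t]$ is continuous in $H^1\times L^2(B)$ as long as $\bar B\times\{t\}\subset D$. Energy and momentum are locally conserved, so that the usual multiplier identities for \eqref{eqw} hold after integration in time, as in \cite{AM,MZ03}.

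\smallskip
\noindent\textbf{(C2)} Let $K$ be a closed truncated backward light cone with base $\bar B\times\{t_0\}$, and let $\hat u$ be a solution near $K$. If $u_n[t_0]\to\hat u[t_0]$ in $H^1\times L^2$ of an open ball containing $\bar B$, then $u_n$ is defined near $K$ for large $n$, and $u_n[t]\to\hat u[t]$ in $H^1\times L^2$ of each section of $K$.

\smallskip
Since $T$ is $1$-Lipschitz, such a cone lies in $D$ as soon as its top does. For $h\ge0$ and $t_0<t_1<0$, put
\[
K_h(t_0,t_1)=\{(x,t)\mid t_0\le t\le t_1,\ |x|\le h-t\}.
\]
We measure a function $v$ at a time $t<0$ in two scale-invariant ways:
\[
\|v\|_{t,R}^2=|t|^{2\beta-N}\int_{|x|<R|t|}\big(v^2+t^2|\nabla_{x,t}v|^2\big)dx,\qquad\NN_h(v,t)=\|(q(s),\partial_sq(s))\|_\HH,
\]
where $q$ is the transform \eqref{defw} of $v$ with vertex $(0,h)$ and $s=-\log(h-t)$. We have $\partial_sq=(h-t)^\beta((h-t)\partial_tv-x\cdot\nabla v-\beta v)$, and the weights in $\HH$ degenerate only at $|y|=1$. Hence, if $R=1+h/|t|\le2$ and $0<\nu<R$,
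\begin{equation}\label{compare}
\NN_h(v,t)\le C\|v\|_{t,R},\qquad\|v\|_{t,R-\nu}\le C(\nu)\,\NN_h(v,t).
\end{equation}

\begin{prop}[Damping up to an interior term]\label{propen}
Let $\delta\in(0,1)$. There exist $\Lambda\in(1,\frac2{1+\delta}]$, $r\in(0,1)$, $c\in(0,\frac12]$, $\eps_1>0$ and $C$ such that the following holds. Let $|d|\le\delta$, $t_0<t_1<0$ and $0\le h\le(\Lambda-1)|t_1|$. Let $u$ be a solution near $K_h(t_0,t_1)$, and put $v=u-U_d$ and $\NN(t)=\NN_h(v,t)$. If $\NN\le\eps_1$ on $[t_0,t_1]$, then on this interval
\begin{align}
\NN(t)&\le C(t_0/t)^C\NN(t_0),\label{growth}\\
\NN(t)^2&\le C(t/t_0)^c\NN(t_0)^2+C|t|^c\int_{t_0}^t\int_{|x|<r|t'|}|t'|^{2\beta-N-1-c}\,v^2\,dx\,dt'.\label{damp}
\end{align}
\end{prop}

\begin{nb}
We take $C\ge1$. By continuity of $\NN$, the assumption $\NN\le\eps_1$ is automatically satisfied if either \eqref{growth} or \eqref{damp} gives a bound for $\NN$ which stays below $\eps_1$ on $[t_0,t_1]$. This will be the case in each application.
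\end{nb}

\begin{proof}
Let $W$ and $q$ be the transforms of $U_d$ and $v$ with vertex $(0,h)$. Thus
\[
W=\kappa_0(1-|d|^2)^{\beta/2}(1-he^s+d\cdot y)^{-\beta},\qquad0\le he^s\le1-\tfrac1\Lambda\le\tfrac{1-\delta}2.
\]
So $W$, $1/W$ and $|\partial_sW|$ are bounded in terms of $p$ and $\delta$. The constants below depend only on $N,p,\delta$, and $\Lambda$ is chosen last. Integrals are over $|y|<1$ unless otherwise stated.

\medskip
\noindent{\bf Step 1: Two identities.}
The function $q$ solves \eqref{eqw} with $f(w)$ replaced by $g=f(W+q)-f(W)$. Let $G(W,q)=\int_0^q(f(W+z)-f(W))dz$, so that $\partial_WG=g-f'(W)q$. By Taylor's formula when $|q|\le W/2$, and directly otherwise,
\begin{equation}\label{taylor}
|G|+|qg|+|g-f'(W)q|\le C(q^2+|q|^{p+1}).
\end{equation}
Introduce
\[
M=\int q^2\rho,\qquad Q=\int\big(|\nabla q|^2-(y\cdot\nabla q)^2+\beta(\beta+1)q^2\big)\rho,\qquad\DD=\int\frac{(\partial_sq)^2\rho}{1-|y|^2},
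\]
\[
I_1=\frac12\int(\partial_sq)^2\rho+\frac Q2-\int G\rho,\qquad I_2=\int q\,\partial_sq\,\rho.
\]
Multiply the equation by $\rho\,\partial_sq$ and by $\rho q$, and use $\dv(y\rho)=(N-\frac{2\alpha|y|^2}{1-|y|^2})\rho$ and $2\beta+1-N=2\alpha$. With $'=d/ds$, this gives
\begin{align*}
I_1'&=-2\alpha\DD-\int\partial_WG\,\partial_sW\rho,\\
I_2'&=\int(\partial_sq)^2\rho-Q+\int qg\rho+\int\partial_sq\Big[(N-2\alpha)q+2y\cdot\nabla q-\frac{4\alpha|y|^2q}{1-|y|^2}\Big]\rho.
\end{align*}
Since $(1-|y|^2)|\nabla q|^2\le|\nabla q|^2-(y\cdot\nabla q)^2$, the Cauchy--Schwarz inequality and Lemma \ref{lemhs} bound the last integral by $C\sqrt{\DD Q}$. By the same lemma, the integral of \eqref{taylor} against $\rho$ is at most $C(M+\NN^{p+1})$. Therefore
\[
I_1'\le-2\alpha\DD+C(M+\NN^{p+1}),\qquad I_2'\le-\tfrac12Q+C\DD+C(M+\NN^{p+1}).
\]

\noindent{\bf Step 2: A differential inequality.}
Let $J=I_1+\gamma I_2+LM$. Fix $\gamma>0$ so small that $\gamma C\DD\le\alpha\DD$ in the last estimate. Then fix $L$ so large that $\NN^2/C\le J\le C\NN^2$ when $\NN$ is small. We have $M'=2I_2\le2\NN\sqrt M$ and $\NN^2\le C(\DD+Q)$. So, for $\eps_1$ small and some $c_1>0$,
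\[
J'\le-c_1\NN^2+CM.
\]
For any $r_1\in(0,1)$, Lemma \ref{lemhs} gives $M\le\int_{|y|<r_1}q^2+C(1-r_1^2)\NN^2$. Fixing $r_1$ close to $1$, we obtain, for some $c\in(0,\frac12]$,
\[
J'\le-cJ+C\int_{|y|<r_1}q^2,\qquad\mbox{and in particular}\quad J'\le CJ.
\]
Now choose $\Lambda$ so that $r:=\Lambda r_1<1$. Since $|t|\le h-t\le\Lambda|t|$, the set $|y|<r_1$ is contained in $|x|<r|t|$. Integrating the two inequalities, with $ds=dt/(h-t)$, yields \eqref{damp} and \eqref{growth}.
\end{proof}

\section{Openness of $\RR_0$ and regularity of $T$}\label{secreg}

Theorem \ref{thflat} is taken for granted in this section. We have to check its hypothesis near a point of $\RR_0$.

\begin{lem}[Convergence beyond the light cone]\label{lementry}
Assume that $0\in\RR_0$, $T(0)=0$, $e(0)=1$ and $d(0)=d_0$. There is $R>1$ with $R|d_0|<1$ such that $\bar B_{R|t|}\times\{t\}\subset D$ for $t<0$ close to $0$, and
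\[
\|u-U_{d_0}\|_{t,R}\to0\quad\mbox{as }t\to0^-.
\]
\end{lem}

\begin{proof}
Use Proposition \ref{propen} with $\delta=\frac{1+|d_0|}2$. Choose $1<R<R'\le\Lambda$ with $R'\delta_0<1$, where $\delta_0$ comes from \eqref{nonchar}. Let $v=u-U_{d_0}$ and let $\eps>0$ be small. By \eqref{nonchar} and \eqref{profile}, we can fix $t_0<0$ such that, for all $t\in[t_0,0)$,
\[
\bar B_{R'|t|}\times\{t\}\subset D\quad\mbox{and}\quad\NN_0(v,t)\le\eps.
\]
Given $t_1\in(t_0,0)$, put $h=(R'-1)|t_1|$. Then $K_h(t_0,t_1)\subset D$. Since $v[t_0]\in H^1\times L^2(B_{R'|t_0|})$, dominated convergence shows that $\NN_h(v,t_0)\to\NN_0(v,t_0)$ as $h\to0$. Hence $\NN_h(v,t_0)\le2\eps$ for all $t_1$ close enough to $0$.

Because $r<1$, \eqref{compare} gives
\[
|t|^{2\beta-N}\int_{|x|<r|t|}v^2dx\le C\NN_0(v,t)^2\le C\eps^2\quad\mbox{on }[t_0,0).
\]
The right-hand side of \eqref{damp} is thus at most $C\eps^2$ on $[t_0,t_1]$, with $C$ independent of $t_0$ and $t_1$. So $\NN_h(v,t_1)\le C\eps$, and $\|v\|_{t_1,R}\le C\eps$ by \eqref{compare}. As $\eps$ is arbitrary, the lemma follows.
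\end{proof}

\begin{proof}[Proof of Theorem \ref{threg}]
By the symmetries, any point of $\RR_0$ can be put in the situation of Lemma \ref{lementry}. Let $\eps_0$ be given by Theorem \ref{thflat} for these $R$ and $d_0$. For $t_1<0$ close to $0$, the solution $|t_1|^\beta u(|t_1|x,|t_1|t)$ satisfies \eqref{hypflat} with $\eps=\eps_0$. Hence $B_{\eta|t_1|}\subset\RR_0$, and on this ball $e=1$, $T$ is $C^{1,\mu}$ and $\nabla T=d$.
\end{proof}

\section{Stability with respect to initial data}\label{secstab}

We again take Theorem \ref{thflat} for granted.

\begin{proof}[Proof of Theorem \ref{thstab}]
Normalize $\hat u$ at $\hat x_0$ as in Lemma \ref{lementry}, and apply the same translation and sign change to $u$. Given $\eps\in(0,\eps_0]$, fix $t_1\in(-1,0)$ such that $\|\hat u-U_{d_0}\|_{t_1,R}\le\eps/2$. Apply (C2) to the truncated cone with top $\bar B_{R|t_1|}\times\{t_1\}$ and base at the initial time. For all data close enough to those of $\hat u$, this cone lies in $D$ and $\|u-U_{d_0}\|_{t_1,R}\le\eps$.

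Taking $\eps=\eps_0$ and applying Theorem \ref{thflat} after rescaling, we see that $u$ blows up, that $\RR_0$ contains the fixed ball $B_{\eta|t_1|}$, and that $T$ is uniformly bounded in $C^{1,\mu}$ there. This proves the first assertion.

Taking $\eps$ arbitrarily small, we see from \eqref{conclflat} that $T\to\hat T$ and $\nabla T\to\nabla\hat T$ at $\hat x_0$. The same holds at every other point of $\hat\RR_0$. The $C^{1,\mu}$ bound then makes the convergence uniform on the ball.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormin}]
Consider a minimum, the other case being symmetric. Reduce $\sigma$ so that $\sigma<\hat\eps_0$ and $\hat T>\hat T(\hat x_0)$ on the sphere $|x-\hat x_0|=\sigma$. For nearby data, uniform convergence gives $T>T(\hat x_0)$ on this sphere. So $T$ has an interior minimum at some $x_0\in\RR_0$, where $d(x_0)=\nabla T(x_0)=0$.
\end{proof}

\section{Proof of the flatness criterion}\label{secflat}

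Fix $d_0$ and $R$ as in Theorem \ref{thflat}. Take the constants of Proposition \ref{propen} for $\delta=\frac{1+|d_0|}2$, and fix $A$ with $1<A<\min(R,\Lambda)$. From now on, constants may depend on $N,p,d_0,R,A$. We first study the linearized equation, then perform one step of the iteration, and finally iterate.

\subsection{The linearized equation}

For $0\le\tau<1$, let $\Gamma_\tau=\{(x,t)\mid-1<t<-\tau,\ |x|<|t|\}$. The equation
\begin{equation}\label{lin}
\partial_t^2v=\Delta v+f'(U_{d_0})v
\end{equation}
has the solutions $V_{a,b}=\frac d{d\eps}U_{\eps a,d_0+\eps b}\big|_{\eps=0}$, for $(a,b)\in\R\times\R^N$. Near the vertex, every solution is well approximated by one of these.

\begin{lem}[Linear approximation]\label{lemlin}
There exist $\tau_0\in(0,1)$ and $C$ with the following property. Let $v$ solve \eqref{lin} in $\Gamma_0$, with $v\in H^1(\Gamma_\tau)$ for all $\tau>0$. Then, for some $(a,b)$,
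\[
a^2+|b|^2+\int_{\Gamma_0}|t|^{2\beta-N-\frac32}(v-V_{a,b})^2\,dx\,dt\le C\|v\|_{H^1(\Gamma_{\tau_0})}^2.
\]
\end{lem}

\begin{proof}
{\bf Step 1: The case $d_0=0$ in the whole space.}
Put $\tau=-t$ and $m=\beta+1$. Condition \eqref{condp} says that $2m-1>N$. As $p\beta=\beta+2$, equation \eqref{lin} reads
\[
\partial_\tau^2v-\Delta v=m(m+1)\tau^{-2}v,
\]
and the $V_{a,b}$ are the functions $\tau^{-m}P(x)$ with $P$ affine. Let $v$ be a solution in $\R^N\times(0,1]$ whose data at $\tau=1$ have norm at most $1$ in $H^1\times L^2$. We claim that there is an affine $P$, with coefficients bounded by $C$, such that
\begin{equation}\label{model}
\int_{|x|<\tau}(v-\tau^{-m}P)^2dx\le C\tau^{N+1-2\beta}\quad\mbox{for }0<\tau\le1.
\end{equation}

Write $v=\int\hat v(k,\tau)e^{ik\cdot x}dk$, $\kk=\max(1,|k|)$ and $\lambda=1/\kk$. The function $H(k)=\kk|\hat v(k,1)|+|\partial_\tau\hat v(k,1)|$ is bounded in $L^2$. If $|k|>1$, the quantity $E=|\partial_\tau\hat v|^2+|k|^2|\hat v|^2$ satisfies $|\partial_\tau E|\le C\lambda\tau^{-2}E$, and $\int_\lambda^1\lambda\tau^{-2}d\tau\le1$. If $|k|\le1$, then $\lambda=1$. In both cases,
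\begin{equation}\label{high}
\kk|\hat v|+|\partial_\tau\hat v|\le CH\quad\mbox{for }\lambda\le\tau\le1.
\end{equation}

For $\tau\le\lambda$, we use $\phi=\tau^m\hat v$, which solves
\begin{equation}\label{bessel}
\partial_\tau(\tau^{-2m}\partial_\tau\phi)=-|k|^2\tau^{-2m}\phi.
\end{equation}
By \eqref{high}, $|\phi|+\lambda|\partial_\tau\phi|\le C\lambda^{m+1}H$ at $\tau=\lambda$. Since $|\partial_\tau\phi|^2+|k|^2|\phi|^2$ is nondecreasing in $\tau$, this bound extends to $(0,\lambda]$, first for $\partial_\tau\phi$ and then for $\phi$ by integration. Integrating \eqref{bessel} from $\tau$ to $\lambda$ improves it to $|\partial_\tau\phi|\le C\tau\lambda^{m-1}H$. Hence $\phi$ has a limit $\phi_0(k)$ at $\tau=0$, and
\begin{equation}\label{low}
|\phi_0|\le C\kk^{-m-1}H,\qquad|\phi-\phi_0|\le C(\tau\kk)^2\kk^{-m-1}H\quad\mbox{for }\tau\kk\le1.
\end{equation}

As $2m-1>N$, the Cauchy--Schwarz inequality gives $\int\kk^{\frac12-m}H\,dk\le C$. So $P(x)=\int\phi_0(k)(1+ik\cdot x)dk$ is a real affine function with bounded coefficients, and
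\[
\tau^mv-P=\int_{\tau\kk\le1}\big(\phi e^{ik\cdot x}-\phi_0(1+ik\cdot x)\big)dk-\int_{\tau\kk>1}\phi_0(1+ik\cdot x)dk+\int_{\tau\kk>1}\phi e^{ik\cdot x}dk.
\]
For $|x|<\tau$, \eqref{low} bounds the first two integrands by $C(\tau\kk)^{3/2}\kk^{-m-1}H$, so these two integrals are at most $C\tau^{3/2}$ in modulus. By \eqref{high} and Plancherel's theorem, the third has $L^2(\R^N)$ norm at most $C\tau^{m+1}\le C\tau^{(N+3)/2}$. Thus $\int_{|x|<\tau}(\tau^mv-P)^2\le C\tau^{N+3}$, which is \eqref{model}.

\medskip
\noindent{\bf Step 2: Lorentz transformation.}
Let $(x',t')$ be the boosted coordinates in which $t'=(t-d_0\cdot x)/\sqrt{1-|d_0|^2}$. The boost preserves the wave operator, the volume and the cone $|x|<-t$. In this cone,
\[
|t|/\omega\le|t'|\le\omega|t|,\qquad\omega=\sqrt{\tfrac{1+|d_0|}{1-|d_0|}}.
\]
The boost permutes the planar solutions, acting on $(a,d)$ by a diffeomorphism, and $U_{d_0}=\kappa_0|t'|^{-\beta}$. So \eqref{lin} becomes the equation of Step 1, and the $V_{a,b}$ are exactly the functions $|t'|^{-m}P(x')$ with $P$ affine.

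Take $\tau_0=1/(2\omega^2)$ and normalize $\|v\|_{H^1(\Gamma_{\tau_0})}\le1$. The part of the cone where $\frac1{2\omega}<|t'|<\frac1\omega$ lies in $\Gamma_{\tau_0}$. By Fubini's theorem, it has a section $|t'|=\tau_1$ on which the Cauchy data of $v$ are bounded by $C$ in $H^1\times L^2$. Extend these data to $\R^N$ with a comparable norm. The corresponding solution equals $v$ in the cone above this section, by finite speed of propagation.

Now apply \eqref{model}, rescaled by $\tau_1$, multiply it by $\tau^{2\beta-N-3/2}$ and integrate in $\tau=|t'|$. Since $\tau^{-1/2}$ is integrable, this gives the required bound in the region $|t'|<\tau_1$. The rest of $\Gamma_0$ lies in $\Gamma_{\tau_0}$, where the bound is immediate.
\end{proof}

\subsection{Improvement of flatness}

We say that a solution $u$ is \emph{$(\eps,d)$-flat} if $\bar B_A\times\{-1\}\subset D$ and $\|u-U_d\|_{-1,A}\le\eps$.

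\begin{prop}[One step]\label{propstep}
There exist $\theta\in(0,\frac12)$, $\eps_2>0$ and $C_2$ with the following property. Let $u$ be $(\eps,d)$-flat, with $0<\eps\le\eps_2$ and $|d-d_0|\le\eps_2$. Then there are $a'$ and $d'$ with $|a'|+|d'-d|\le C_2\eps$ such that $\theta^\beta u(\theta x,a'+\theta t)$ is $(\eps/2,d')$-flat.
\end{prop}

\begin{proof}
Consider any sequence of $(\eps_n,d_n)$-flat solutions $u_n$, with $0<\eps_n\to0$ and $d_n\to d_0$. It suffices to prove the conclusion along a subsequence, with $\theta$ and $C_2$ independent of the sequence. Indeed, if no $\eps_2$ worked for these $\theta$ and $C_2$, there would be such a sequence made of counterexamples. Note that $u_n[-1]\to U_{d_0}[-1]$ in $H^1\times L^2(B_A)$, and that $U_{d_0}$ is smooth near $\{t<0,\ |x|\le\Lambda|t|\}$.

\medskip
\noindent{\bf Step 1: Passing to the linearized equation.}
Let $v_n=(u_n-U_{d_n})/\eps_n$. Fix $\tau\in(0,1)$ and put $h=(A-1)\tau/2$. By (C2), $u_n$ is defined near $K_h(-1,-\tau)$ for large $n$. Then \eqref{growth} and \eqref{compare} give, for large $n$,
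\[
\sup_{-1\le t\le-\tau}\|v_n\|_{t,1}\le C(\tau),
\]
where $C(\tau)$ does not depend on the sequence. By Rellich's theorem and a diagonal extraction, we may assume that $v_n\to v$ weakly in $H^1(\Gamma_\tau)$ and strongly in $L^2(\Gamma_\tau)$, for every $\tau>0$. By \eqref{taylor} and the Sobolev embedding on each section,
\[
\big\|\eps_n^{-1}(f(u_n)-f(U_{d_n}))-f'(U_{d_n})v_n\big\|_{L^1(\Gamma_\tau)}\le C(\tau)(\eps_n+\eps_n^p)\to0.
\]
Hence $v$ solves \eqref{lin}, and $\|v\|_{H^1(\Gamma_{\tau_0})}\le C$. Lemma \ref{lemlin} provides $(a,b)$ such that
\begin{equation}\label{ab}
|a|+|b|\le C_2,\qquad\int_{\Gamma_0}|t|^{2\beta-N-\frac32}(v-V_{a,b})^2\,dx\,dt\le C,
\end{equation}
with constants independent of the sequence.

\medskip
\noindent{\bf Step 2: Changing the planar solution.}
Put $a_n'=\eps_na$, $d_n'=d_n+\eps_nb$ and $z_n=u_n-U_{a_n',d_n'}$. Since $U_{a,d}$ depends smoothly on its parameters,
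\begin{equation}\label{zn}
\|z_n\|_{-1,A}\le C\eps_n,\qquad z_n/\eps_n\to v-V_{a,b}\ \mbox{ in }L^2(\Gamma_\tau)\mbox{ for every }\tau>0.
\end{equation}
Let $\theta\in(0,\frac12)$ be so small that $h:=(\Lambda-1)\theta<A-1$. Apply (C2) to a cone slightly larger than $K_h(-1,-\theta)$. As $a_n'\to0$, it shows that $u_n(x,t+a_n')$ is defined near $K_h(-1-a_n',-\theta)$ for large $n$.

We apply Proposition \ref{propen} on this last cone to
\[
\tilde z_n(x,t):=z_n(x,t+a_n')=u_n(x,t+a_n')-U_{d_n'}(x,t).
\]
Its initial norm is at most $C\eps_n$, so the smallness assumption holds for large $n$ by \eqref{growth}. After the time shift is undone, the integral in \eqref{damp} is taken over a subset of $\Gamma_{\theta/2}$ for large $n$, because $r<1$. Using \eqref{zn}, then \eqref{ab} and $c\le\frac12$, we get
\[
\limsup_{n\to\infty}\frac{\NN_h(\tilde z_n,-\theta)^2}{\eps_n^2}\le C\theta^c+C\theta^c\int_{\Gamma_0}|t|^{2\beta-N-1-c}(v-V_{a,b})^2\,dx\,dt\le C\theta^c.
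\]
Since $1+h/\theta=\Lambda>A$, \eqref{compare} yields $\limsup\eps_n^{-2}\|\tilde z_n\|_{-\theta,A}^2\le C\theta^c$. Here $C$ depends neither on $\theta$ nor on the sequence. Fix $\theta$ so that $C\theta^c<\frac14$. Then $\theta^\beta u_n(\theta x,a_n'+\theta t)$ is $(\eps_n/2,d_n')$-flat for large $n$.
\end{proof}

\subsection{Iteration and conclusion}

\begin{proof}[Proof of Theorem \ref{thflat}]
Define $\mu\in(0,1)$ by $\theta^\mu=\frac12$.

\medskip
\noindent{\bf Step 1: Blow-up time and profile at the origin.}
Assume that $u$ is $(\eps,d_0)$-flat with $\eps$ small. Starting from $a_0=0$ and $d_0$, Proposition \ref{propstep} gives by induction $a_j$ and $d_j$ such that $\theta^{j\beta}u(\theta^jx,a_j+\theta^jt)$ is $(2^{-j}\eps,d_j)$-flat, with
\[
\theta^{-j}|a_{j+1}-a_j|+|d_{j+1}-d_j|\le C_22^{-j}\eps.
\]
The induction continues because $|d_j-d_0|\le2C_2\eps\le\eps_2$. Thus $(a_j,d_j)$ has a limit $(a_*,d_*)$, and $\theta^{-j}|a_*-a_j|+|d_*-d_j|\le2C_22^{-j}\eps$.

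Put $\tilde u(x,t)=u(x,t+a_*)$ and $t_j=a_j-a_*-\theta^j=-\theta^j(1+O(2^{-j}\eps))$. For small $\eps$, the sequence $t_j$ increases to $0$ and $|t_j|\le A\theta^j$. So $\tilde u$ is defined near $\bar B_{|t_j|}\times\{t_j\}$, and
\begin{equation}\label{discrete}
\|\tilde u-U_{d_*}\|_{t_j,1}\le C2^{-j}\eps.
\end{equation}

In particular, $T(0)\ge a_*$. If $T(0)>a_*$, then $\partial_t\tilde u(t_j)$ is bounded in $L^2$ near $0$. Since $2\beta+2>N$, it follows that $|t_j|^{2\beta+2-N}\int_{|x|<|t_j|}(\partial_t\tilde u)^2\to0$. For $U_{d_*}$ this quantity is a positive constant, which contradicts \eqref{discrete}. Hence $T(0)=a_*$.

Finally, \eqref{discrete} and \eqref{growth}, used with $h=0$ on each interval $[t_j,t_{j+1}]$, give
\[
\NN_0(\tilde u-U_{d_*},t)\le C\eps|t|^\mu\quad\mbox{for }-1-a_*\le t<0.
\]

\noindent{\bf Step 2: Nearby points.}
Now assume \eqref{hypflat}. For $|\xi|<\eta$, let $\lambda=1+d_0\cdot\xi$. The transformation
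\[
u\mapsto\lambda^\beta u(\xi+\lambda x,\ d_0\cdot\xi+\lambda t)
\]
leaves $U_{d_0}$ and the time $t=-1$ unchanged. If $\eta$ is small, then $B(\xi,\lambda A)\subset B_R$, so the transformed solution is $(C\eps,d_0)$-flat. For $\eps_0$ small, Step 1 applies to it. It provides $d(\xi)$ such that
\begin{equation}\label{param}
|T(\xi)-d_0\cdot\xi|+|d(\xi)-d_0|\le C\eps,\qquad|d(\xi)|\le\delta,
\end{equation}
and, for $-1\le t<T(\xi)$ and $s=-\log(T(\xi)-t)$,
\begin{equation}\label{rate}
\big\|(w_\xi(s),\partial_sw_\xi(s))-(\kappa(d(\xi)),0)\big\|_\HH\le C\eps(T(\xi)-t)^\mu.
\end{equation}

\noindent{\bf Step 3: Comparing two points.}
Let $\xi,\xi'\in B_\eta$ with $\sigma=|\xi-\xi'|>0$, and put $t=T(\xi)-4\sigma$. If $\eta$ and $\eps_0$ are small, then $t\ge-1$. As $T$ is $1$-Lipschitz, $T(\xi')-t\in[3\sigma,5\sigma]$. So at time $t$, the ball $B=B(\xi,\sigma)$ corresponds to $|y|\le\frac23$ in the similarity variables of both points.

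Let $U$ and $U'$ be the planar solutions whose denominators in \eqref{defU} are the $\beta$-th powers of
\[
\ell=T(\xi)+d(\xi)\cdot(x-\xi)-t\quad\mbox{and}\quad\ell'=T(\xi')+d(\xi')\cdot(x-\xi')-t.
\]
On $B$, we have $\ell,\ell'\in[\sigma,7\sigma]$. By \eqref{rate} at $\xi$ and at $\xi'$, both $U$ and $U'$ approximate $u$ on $B$. More precisely, the quadratic mean over $B$ of
\[
\sigma^\beta|U-U'|+\sigma^{\beta+1}|\partial_tU-\partial_tU'|
\]
is at most $C\eps\sigma^\mu$. Now $\ell=\beta U/\partial_tU$, where $\sigma^\beta U$ and $\sigma^{\beta+1}\partial_tU$ lie between positive constants on $B$, and the same holds for $\ell'$ and $U'$. Hence the quadratic mean of $\ell-\ell'$ over $B$ is at most $C\eps\sigma^{1+\mu}$. Since $\ell-\ell'$ is affine, this controls its value at $\xi$ and its gradient:
\[
|T(\xi)-T(\xi')-d(\xi')\cdot(\xi-\xi')|+\sigma|d(\xi)-d(\xi')|\le C\eps\sigma^{1+\mu}.
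\]

Thus $T$ is $C^{1,\mu}$ on $B_\eta$ with $\nabla T=d$, and together with \eqref{param} we have \eqref{conclflat}. As $|\nabla T|\le\delta<1$ on $B_\eta$, every point of this ball satisfies \eqref{nonchar} with $\delta_0=\delta$. By \eqref{rate}, it belongs to $\RR_0$, with $e=1$. Theorem \ref{thflat} is proved.
\end{proof}

\appendix
\section{A Hardy--Sobolev inequality}

The following inequality is known (see \cite{MZ03,MZ16}). We include a proof for completeness.

\begin{lem}\label{lemhs}
For all $q\in H^1(B_1)$,
\[
\int_{B_1}\frac{q^2\rho}{1-|y|^2}+\Big(\int_{B_1}|q|^{p+1}\rho\Big)^{\frac2{p+1}}\le C\|(q,0)\|_\HH^2.
\]
\end{lem}

\begin{proof}
By density and Fatou's lemma, we may take $q\in C^1(\bar B_1)$. Since $\int\dv(yq^2\rho)=0$,
\[
2\alpha\int\frac{|y|^2q^2\rho}{1-|y|^2}=\int(Nq^2+2q\,y\cdot\nabla q)\rho\le N\int q^2\rho+\alpha\int\frac{|y|^2q^2\rho}{1-|y|^2}+\frac1\alpha\int(1-|y|^2)|\nabla q|^2\rho.
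\]
This bounds the first term.

For the second, view $B_1$ as the Klein model of the hyperbolic space $\mathbb H^N$ (the real line if $N=1$), in which
\[
|\nabla_{\mathbb H}\psi|^2=(1-|y|^2)\big(|\nabla\psi|^2-(y\cdot\nabla\psi)^2\big),\qquad d\mathrm{vol}=(1-|y|^2)^{-\frac{N+1}2}dy.
\]
For $\psi=(1-|y|^2)^{\beta/2}q$, we have $|\psi|^{p+1}d\mathrm{vol}=|q|^{p+1}\rho\,dy$ and
\[
(|\nabla_{\mathbb H}\psi|^2+\psi^2)\,d\mathrm{vol}\le C\Big(|\nabla q|^2-(y\cdot\nabla q)^2+\frac{q^2}{1-|y|^2}\Big)\rho\,dy.
\]
It remains to use the Sobolev embedding $H^1(\mathbb H^N)\subset L^{p+1}(\mathbb H^N)$ (see for instance \cite{MS}). It holds for all $p>1$ if $N\le2$ and for $1<p\le\frac{N+2}{N-2}$ if $N\ge3$, hence under \eqref{condp}.
\end{proof}

\end{document}
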